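\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand\ve{\varepsilon}
\newcommand\lexp[2]{{}^{#1}{#2}}
\newcommand\inv{^{-1}}
\newcommand\lS{\ell_{\mathbf S^{\pm1}}}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\bc{{\mathbf c}}
\newcommand\bg{{\mathbf g}}
\newcommand\bi{{\mathbf i}}
\newcommand\bj{{\mathbf j}}
\newcommand\bp{{\mathbf p}}
\newcommand\bq{{\mathbf q}}
\newcommand\bs{{\mathbf s}}
\newcommand\bt{{\mathbf t}}
\newcommand\bw{{\mathbf w}}
\newcommand\bx{{\mathbf x}}
\newcommand\bI{{\mathbf I}}
\newcommand\bJ{{\mathbf J}}
\newcommand\bS{{\mathbf S}}
\newcommand\hpi{\hat\pi}
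\newcommand\bpi{\boldsymbol\pi}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\rev{rev}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\head{head}

\begin{document}
\title[Parabolic retractions from the deletion condition]
{Parabolic retractions of Artin groups from the deletion condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Digne, Godelle and Michel on the
retraction of an Artin group to a standard parabolic subgroup. They concern
products, double cosets, intersections of parabolic subgroups, and elements of
minimal length in a conjugacy class. The retraction is constructed from the
deletion condition and Matsumoto's theorem. Neither root systems nor a case
analysis in dihedral subgroups are needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $(m_{s,t})$ be a Coxeter matrix indexed by a set $S$, which may be
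infinite, and let $\bS$ be a copy of $S$. The corresponding Artin group is
\[
B=\bigl\langle \bS\bigm|
\underbrace{\bs\bt\bs\cdots}_{m_{s,t}}=\underbrace{\bt\bs\bt\cdots}_{m_{s,t}}
\ \text{ whenever } s\ne t,\ m_{s,t}<\infty\bigr\rangle .
\]
Adding the relations $\bs^2=1$ gives the Coxeter group $W$, with generating set
$S$ and length function $\ell_S$. Write $\pr:B\to W$ for the quotient map, $P$
for its kernel, whose elements are called pure, and $B^+$ for the monoid
generated by $\bS$. All reduced words for $w\in W$ lift to the same element
$\bw\in B^+$; these lifts are the simple braids. A subset $I\subseteq S$
generates $W_I$, and its copy $\bI$ generates $B_I$. The conjugates of the
groups $B_I$ are the parabolic subgroups of $B$. We put $\lexp gh=ghg\inv$ and
$h^g=g\inv hg$.

An element $x\in W$ is $I$-reduced if it is the shortest element of $W_Ix$, and
reduced-$J$ if it is the shortest element of $xW_J$. It is $I$-reduced-$J$ if
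both hold. It is an $I$-ribbon-$J$ if it is $I$-reduced and $\lexp xJ=I$. In
this last case an equality $xs=tx$ with $s\in J$, $t\in I$ is between elements
of length $\ell_S(x)+1$, so it lifts to $\bx\bs=\bt\bx$. Conjugation by $\bx$ is
therefore an isomorphism $\varphi_x:B_J\to B_I$ which sends $\bJ$ to $\bI$.

The inclusion of $B_I$ in $B$ has a natural left inverse $\bpi_I:B\to B_I$,
which in general is only a map of sets. It comes from a retraction of Salvetti
complexes due to Godelle and Paris \cite{GP}. Charney and Paris \cite{CP} used
it to show that $B_I$ is convex, and Blufstein and Paris \cite{BP} wrote it down
on words. Godelle \cite{G} gave the first algebraic construction, by means of
sequences of reflections. Digne, Godelle and Michel \cite{DGM} then described
$\bpi_I$ through sequences of roots and obtained the results stated below.

The purpose of this note is to prove these results more simply. We treat all
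the propositions of the introduction of \cite{DGM}, in the same generality and
under the same numbers, together with the reduction and the equivalence
announced there. The first one is about products. Recall that the normal form
of $\bb\in B^+$ is the factorisation $\bb=\bb_1\cdots\bb_n$ in which each
$\bb_k\neq1$ is the greatest simple left-divisor of $\bb_k\cdots\bb_n$.

\begin{proposition}\label{P1}
Let $I,J\subseteq S$, $\bb\in B$ and $w=\pr(\bb)$.
\begin{enumerate}
\item If $w\in W_I$, then $\bpi_I(\bb\bb')=\bpi_I(\bb)\bpi_I(\bb')$ for all
$\bb'\in B$.
\item If $w$ is $I$-reduced-$J$ and $J_1=I^w\cap J$, then
$\bpi_I(\bb\bj)=\bpi_I(\bb)\varphi_w(\bpi_{J_1}(\bj))$ for all $\bj\in B_J$.
\item If $\bb\in B^+$ has normal form $\bb_1\cdots\bb_n$, then $\bpi_I(\bb)$ is
in $B^+$, and its normal form $\bi_1\cdots\bi_m$ has $m\le n$ terms. For
$k\le m$, the element $\bpi_I(\bb_1\cdots\bb_k)$ left-divides
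$\bi_1\cdots\bi_k$.
\end{enumerate}
\end{proposition}

When $W$ is finite, let $\Delta$ and $\Delta_I$ be the lifts of the longest
elements $w_S$ of $W$ and $w_I$ of $W_I$.

\begin{proposition}\label{P2}
If $W$ is finite, then
$\bpi_I(\bb\Delta^k)=\bpi_I(\bb)\bpi_I(\Delta^k)=\bpi_I(\bb)\Delta_I^k$ for all
$I\subseteq S$, $\bb\in B$ and $k\in\mathbb Z$.
\end{proposition}

Let $\rev$ be the antiautomorphism of $B$ fixing each element of $\bS$. The
right retraction is $\bpi^r_J=\rev\circ\bpi_J\circ\rev$. Put
$\bt_I(\bb)=\bpi_I(\bb)\inv\bb$ and $\bt^r_J(\bb)=\bb\,\bpi^r_J(\bb)\inv$. The
next two statements are about pairs of parabolic subgroups.

\begin{proposition}\label{P3}
Suppose that $\lexp{\pr(\bb)}{W_J}\cap W_I=\{1\}$. Then exactly one element
$\bb_0$ of $B_I\bb B_J$ satisfies $\bpi_I(\bb_0)=\bpi_J^r(\bb_0)=1$, and
$\bb_0=\bt^r_J(\bt_I(\bb))=\bt_I(\bt^r_J(\bb))$.
\end{proposition}

\begin{proposition}\label{P4}
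Let $I,J\subseteq S$.
\begin{enumerate}
\item If $\bp\in P$ and $\bpi_I(\bp)=1$, then $B_I\cap\lexp\bp{B_I}$ is the
centraliser $C_{B_I}(\bp)$.
\item For any $\bb\in B$, the group $B_I\cap\lexp\bb{B_J}$ is conjugate in $B_I$
to $B_K\cap\lexp\bp{B_K}$ for some $K\subseteq I$ and some $\bp\in P$ with
$\bpi_K(\bp)=1$.
\end{enumerate}
\end{proposition}

We come to conjugacy classes. Let $\lS$ be the word length on $B$ with respect
to $\bS^{\pm1}$, and call an element \emph{minimal} if none of its conjugates is
shorter. All shortest words for $\bb$ involve the same finite set of generators
(Corollary~\ref{convex}); the corresponding subset of $S$ is $\supp(\bb)$.

\begin{proposition}\label{P5}
\leavevmode
\begin{enumerate}
\item Every element of $B_I$ is conjugate in $B_I$ to a minimal element of $B$.
In particular, a conjugacy class of $B$ which meets $B_I$ has a minimal element
in $B_I$.
\item Two conjugate minimal elements have $W$-conjugate supports.
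\item If $\ba$ is minimal, then $B_{\supp(\ba)}$ is minimal among all the
parabolic subgroups which contain $\ba$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P6}
Let $\ba$ be minimal, with support $J$. The following are equivalent:
\begin{enumerate}
\item $\ba$ lies in only one minimal parabolic subgroup containing it;
\item every $\bp\in C_P(\ba)$ with $\bpi_J(\bp)=1$ centralises $B_J$.
\end{enumerate}
\end{proposition}

Assertion (2), for all minimal $\ba$, is Conjecture~1.6 of \cite{DGM}. The
recent preprint \cite{O} establishes by categorical methods that, for $S$
finite, intersections of parabolic subgroups are parabolic, which gives (1). We
make no use of that work.

\begin{proposition}\label{P7}
Let $S$ be finite, and let $\Lambda$ be a set of subsets $I$ of $S$ for which
$B_I$ has solvable word and conjugacy problems. Given $I,J\in\Lambda$ and words
$i$ on $\bI^{\pm1}$ and $j$ on $\bJ^{\pm1}$, one can decide
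\begin{enumerate}
\item whether $i$ represents $1$ in $B$;
\item whether $i$ and $j$ represent conjugate elements of $B$.
\end{enumerate}
\end{proposition}

Here is what changes in the proofs. The retraction is computed by a transducer
whose states are the $I$-reduced elements, and we allow it to start in any
state. By the deletion condition it sends reduced words to reduced words. Hence,
by Matsumoto's theorem, it respects the braid relations. In \cite{G} and
\cite{DGM} this step requires Solomon's theorem on intersections of parabolic
subgroups of $W$, followed by a discussion of three cases in a dihedral group.
The same observation gives Propositions~\ref{P1}(3) and~\ref{P2}. The free
choice of initial state replaces the calculus of root sequences of
\cite[Section 2]{DGM} by the single rule \eqref{cocycle}. With it,
Proposition~\ref{P3} becomes a direct computation, independent of the general
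study of double cosets in \cite[Section 4]{DGM}, and the last three propositions
follow from one factorisation of a conjugating element
(Proposition~\ref{factor}).

Several ingredients are borrowed. Started at $1$, the transducer is the
definition of \cite{BP}; for Coxeter groups such transducers were used by du
Cloux \cite{dC}. The preservation of reduced words is a form of the familiar
fact that projections on residues preserve minimal galleries. It is proved with
roots in \cite[Section 2]{DGM}, as is a form of \eqref{cocycle}, but it is not
used there to construct $\bpi_I$. The idea of comparing the lengths of a
shortest word and of its retraction goes back to \cite{CP}, and its application
to conjugacy classes is from \cite[Section 5]{DGM}. We do not revisit the
further results in the body of \cite{DGM}, such as those on lcms and gcds, the
finer criterion for double cosets, or the topological description.

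Section~\ref{words} sets up the transducer. Section~\ref{braids} passes to $B$
and contains the proofs of Propositions~\ref{P1} and~\ref{P2}.
Propositions~\ref{P3} and~\ref{P4} are proved in Section~\ref{sides}, and the
remaining ones in Section~\ref{classes}.

\section{A transducer on words}\label{words}

We use the following textbook facts on Coxeter groups
\cite[Chapters 1--3]{BB}.
\begin{itemize}
\item (Exchange and deletion.) If $t\in S$ and $\ell_S(tw)<\ell_S(w)$, then a
word for $tw$ is obtained from any reduced word for $w$ by deleting one letter.
From a non-reduced word one can delete two letters without changing its product.
\item (Matsumoto.) The two sides of a braid relation are reduced, and any two
reduced words for the same element are connected by braid relations.
\item The pair $(W_I,I)$ is a Coxeter system for the restricted matrix, and its
length function is the restriction of $\ell_S$.
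\item Each $w\in W$ is uniquely a product $\pi_I(w)\,t_I(w)$ with
$\pi_I(w)\in W_I$ and $t_I(w)$ an $I$-reduced element. An element $x$ is
$I$-reduced if and only if $\ell_S(tx)>\ell_S(x)$ for all $t\in I$, and then
$\ell_S(ux)=\ell_S(u)+\ell_S(x)$ for all $u\in W_I$.
\item If $W$ is finite, then $\ell_S(ww_S)=\ell_S(w_S)-\ell_S(w)$ for all $w$.
\end{itemize}

Fix $I\subseteq S$ and let $X_I$ be the set of $I$-reduced elements. We begin by
recalling Deodhar's lemma, with its usual proof.

\begin{lemma}\label{deodhar}
If $x\in X_I$ and $s\in S$, then $\lexp xs\in I$ or $xs\in X_I$.
\end{lemma}
\begin{proof}
Suppose that $\ell_S(txs)<\ell_S(xs)$ for some $t\in I$. As
$\ell_S(txs)\geq\ell_S(tx)-1=\ell_S(x)$, a reduced word for $x$ followed by $s$
is reduced. Deleting one of its letters gives $txs$. That letter is the final
$s$, since otherwise $tx$ would be shorter than $x$. So $txs=x$.
\end{proof}

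From now on a word is a word on $\bS^{\pm1}$, and $\pr(b)$ is the image in $W$
of the word $b$. A word is called reduced if it is the copy on $\bS$ of a
reduced word on $S$.

\begin{definition}\label{transducer}
Let $x\in X_I$. Read a word $b$ from left to right while keeping track of a
\emph{state} in $X_I$, initially $x$. When the letter $\bs^\ve$ is read in the
state $y$, there are two possibilities.
\begin{itemize}
\item If $t=\lexp ys$ is in $I$, the letter is \emph{kept}: we write $\bt^\ve$,
and the state remains $y$.
\item Otherwise the letter is \emph{dropped}: we write nothing, and the state
becomes $ys$, which is in $X_I$ by Lemma~\ref{deodhar}.
\end{itemize}
The word on $\bI^{\pm1}$ which has been written is denoted by $\hpi_I(x,b)$.
\end{definition}

The word $\hpi_I(1,b)$ is the retraction of $b$ in the sense of \cite{BP,DGM}.
For a kept letter we have $ys=ty$. So, if $x'$ is the final state, induction on
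the length of $b$ gives
\begin{equation}\label{inW}
x\pr(b)=\pr(\hpi_I(x,b))\,x'.
\end{equation}
Thus $x'=t_I(x\pr(b))$ and $\pr(\hpi_I(x,b))=\pi_I(x\pr(b))$. In particular
\begin{equation}\label{cocycle}
\hpi_I(x,bb')=\hpi_I(x,b)\;\hpi_I\bigl(t_I(x\pr(b)),b'\bigr).
\end{equation}
Since only dropped letters change the state, we also have the following.

\begin{lemma}\label{length}
Let $J\subseteq S$ be the set of generators involved in $b$. The word
$\hpi_I(x,b)$ is at most as long as $b$, and the lengths are equal if and only
if $\lexp xJ\subseteq I$. In that case $\hpi_I(x,b)$ is obtained by applying
$\varphi_x$ to each letter of $b$.\qed
\end{lemma}

The construction of the retraction rests on the next lemma.

\begin{lemma}\label{reduced}
If $b$ is reduced, then so is $\hpi_I(x,b)$, for every $x\in X_I$.
\end{lemma}
\begin{proof}
If not, two letters can be deleted from $\hpi_I(x,b)$ without changing its image
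in $W$. Delete from $b$ the two kept letters which produced them, and call the
result $b'$. Kept letters do not change the state, so each letter of $b'$ is
read in the same state as before. Hence the final state is unchanged, and
$\hpi_I(x,b')$ is the shortened output. By \eqref{inW} we get
$\pr(b')=\pr(b)$, which is impossible since $b$ is reduced.
\end{proof}

\begin{lemma}\label{restrict}
Let $w$ be $I$-reduced-$J$ and put $J_1=I^w\cap J$. For a word $j$ on
$\bJ^{\pm1}$, the word $\hpi_I(w,j)$ is obtained by applying $\varphi_w$ to each
letter of $\hpi_{J_1}(1,j)$.
\end{lemma}
\begin{proof}
For $r\in W_J$ we have $\lexp wr\in I$ if and only if $r\in J_1$. Indeed, if
$wr=tw$ with $t\in I$, then $\ell_S(w)+\ell_S(r)=1+\ell_S(w)$, so that $r\in J$.

Run the two transducers side by side. Suppose that their states are $wy$ and
$y$ with $y\in W_J$, as is the case initially, and that the next letter is
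$\bs^\ve$. Apply the above to $r=\lexp ys$. Either both keep the letter, and the
letters written correspond under $\varphi_w$; or both drop it, and the states
become $wys$ and $ys$. The lemma follows by induction.
\end{proof}

\section{Passing to braids}\label{braids}

Let $A_I$ be the abstract Artin group of the Coxeter system $(W_I,I)$.

\begin{proposition}\label{defined}
For $x\in X_I$, the element of $A_I$ represented by $\hpi_I(x,b)$ depends only
on $x$ and on the element of $B$ represented by $b$.
\end{proposition}
\begin{proof}
The two sides $r,r'$ of a defining relation have the same image in $W$. By
\eqref{cocycle} it is therefore enough to compare $\hpi_I(y,r)$ with
$\hpi_I(y,r')$ for $y\in X_I$.

If $r=\bs^\ve\bs^{-\ve}$ and $r'$ is empty, then $\hpi_I(y,r)$ is empty or of
the form $\bt^\ve\bt^{-\ve}$, because $\lexp{ys}s=\lexp ys$.

If $r=r'$ is a braid relation, both outputs are reduced by Lemma~\ref{reduced},
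and both have image $\pi_I(y\pr(r))$ in $W_I$. They are equal in $A_I$ by
Matsumoto's theorem.
\end{proof}

As $\hpi_I(1,b)=b$ for words on $\bI^{\pm1}$, the natural map $A_I\to B_I$ is an
isomorphism; this is van der Lek's theorem \cite{vdL}. For $\bb\in B$
represented by $b$, we write $\bpi_I(x,\bb)\in B_I$ for the element represented
by $\hpi_I(x,b)$, and we put $\bpi_I(\bb)=\bpi_I(1,\bb)$. The map $\bpi_I$ is
the identity on $B_I$, and \eqref{inW} and \eqref{cocycle} give
\begin{equation}\label{product}
\pr(\bpi_I(\bb))=\pi_I(\pr(\bb)),\qquad
\bpi_I(\bb\bb')=\bpi_I(\bb)\,\bpi_I\bigl(t_I(\pr(\bb)),\bb'\bigr).
\end{equation}
By Lemma~\ref{reduced}, for $x\in X_I$ and $w\in W$,
\begin{equation}\label{simple}
\bpi_I(x,\bw)\text{ is the simple braid lifting }\pi_I(xw).
\end{equation}
We also recover the convexity theorem of \cite{CP}, which justifies the
definition of the support.

\begin{corollary}\label{convex}
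A shortest word for an element of $B_I$ is a word on $\bI^{\pm1}$. Consequently
all shortest words for an element of $B$ involve the same generators.
\end{corollary}
\begin{proof}
If $b$ is such a word, then $\hpi_I(1,b)$ represents the same element, so it is
not shorter than $b$. Apply Lemma~\ref{length} with $x=1$.
\end{proof}

For normal forms we need the standard fact that every $\bb\in B^+$ has a
greatest simple left-divisor $\head(\bb)$, and that
$\head(\ba\bb)=\head(\ba\head(\bb))$ for $\ba,\bb\in B^+$. See
\cite[Section 2]{M}; the monoid $B^+$ is the Artin monoid by \cite{Pa}. This is
used only for Proposition~\ref{P1}(3).

\begin{proof}[Proof of Proposition~\ref{P1}]
Items (1) and (2) follow from \eqref{product}. In (1) we have $t_I(w)=1$. In (2)
we have $t_I(w)=w$, and Lemma~\ref{restrict} applies.

For (3), by \eqref{product} and \eqref{simple} there are simple braids
$\ba_1,\dots,\ba_n$ such that $\bpi_I(\bb_1\cdots\bb_k)=\ba_1\cdots\ba_k$ for
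all $k\le n$. Put $\bi_k=1$ for $k>m$. We check by induction on $k\le n$ that
$\ba_1\cdots\ba_k$ left-divides $\bi_1\cdots\bi_k$. Suppose that
$\bi_1\cdots\bi_{k-1}=\ba_1\cdots\ba_{k-1}\bc$ with $\bc\in B^+$. Then
$\ba_k\cdots\ba_n=\bc\,\bi_k\bi_{k+1}\cdots$. So $\ba_k$ left-divides the head
of this element, which is $\head(\bc\,\bi_k)$, and hence it left-divides
$\bc\,\bi_k$. This completes the induction. For $k=n$ we find that
$\bi_1\cdots\bi_m$ left-divides $\bi_1\cdots\bi_n$, whence $m\le n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
For $x\in X_I$ and $u\in W_I$ we have
$\ell_S(uxw_S)=\ell_S(w_S)-\ell_S(x)-\ell_S(u)$, which is smallest for $u=w_I$.
So $\pi_I(xw_S)=w_I$, and $\bpi_I(x,\Delta)=\Delta_I$ by \eqref{simple}. Now
\eqref{product} gives $\bpi_I(\bb\Delta)=\bpi_I(\bb)\Delta_I$ for every
$\bb\in B$. Induction on $k$ in both directions yields
$\bpi_I(\bb\Delta^k)=\bpi_I(\bb)\Delta_I^k$, and the case $\bb=1$ gives the
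other equality.
\end{proof}

Two special cases of Proposition~\ref{P1}(1) will be used without comment.
First, $\bpi_I(\bi\bb)=\bi\,\bpi_I(\bb)$ for $\bi\in B_I$ and $\bb\in B$.
Second, $\bpi_I$ is a group morphism on $\pr\inv(W_I)$; by \eqref{product} it
sends $P$ into $P$.

\section{Retracting on both sides}\label{sides}

Conjugating by $\rev$ turns each statement on $\bpi_I$ into a mirror statement
on the right retraction.

\begin{proof}[Proof of Proposition~\ref{P3}]
Read a word on $\bJ^{\pm1}$ starting from the state $t_I(\pr(\bb))$. Every state
$y$ which occurs lies in $W_I\pr(\bb)W_J$, so it satisfies
$\lexp y{W_J}\cap W_I=\{1\}$. Hence all letters are dropped. By \eqref{product}
and its mirror image, for all $\bi\in B_I$ and $\bj\in B_J$ we have
\[
\bpi_I(\bi\bb\bj)=\bi\,\bpi_I(\bb),\qquad
\bpi^r_J(\bi\bb\bj)=\bpi^r_J(\bb)\,\bj .
\]
Both are trivial exactly when $\bi=\bpi_I(\bb)\inv$ and
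$\bj=\bpi^r_J(\bb)\inv$. The same formulas show that $\bt^r_J(\bt_I(\bb))$ and
$\bt_I(\bt^r_J(\bb))$ are both equal to
$\bpi_I(\bb)\inv\,\bb\,\bpi^r_J(\bb)\inv$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P4}]
(1) If $\bi$ and $\lexp\bp\bi$ are both in $B_I$, then
$\lexp\bp\bi=\bpi_I(\lexp\bp\bi)=\lexp{\bpi_I(\bp)}\bi=\bi$. So the intersection
is contained in $C_{B_I}(\bp)$. The opposite inclusion is obvious.

(2) We may replace $\bb$ by any element of $B_I\bb B_J$. So we may assume that
$w=\pr(\bb)$ is shortest in its double coset, hence $I$-reduced-$J$. Replacing
$\bb$ by $\bt_I(\bb)$, which has the same image $w$, we may also assume that
$\bpi_I(\bb)=1$. Put $H=B_I\cap\lexp\bb{B_J}$, $K=I\cap\lexp wJ$ and $J_1=K^w$.

If $\bi\bb=\bb\bj$ with $\bi\in B_I$ and $\bj\in B_J$, applying $\bpi_I$ gives
$\bi=\varphi_w(\bpi_{J_1}(\bj))$ by Proposition~\ref{P1}(2). Thus
$H\subseteq B_K$. The element $\bb'=\bt^r_J(\bb)$ of $\bb B_J$ has image $w$ and
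trivial right retraction, so the mirror argument gives
$H\subseteq\lexp{\bb'}{B_{J_1}}$. Hence
\[
H=B_K\cap\lexp{\bb'}{B_{J_1}}=B_K\cap\lexp\bq{B_K},
\qquad\text{where }\bq=\bb'\bw\inv\in P .
\]
It remains to take $\bp=\bq\,\bpi_K(\bq)\inv$.
\end{proof}

\section{Conjugates of a minimal element}\label{classes}

The results of this section all come from the following factorisation.

\begin{proposition}\label{factor}
Let $\ba$ be minimal, with support $J$, and let $\bg\in B$ be such that
$\lexp\bg\ba\in B_I$. Put $x=t_I(\pr(\bg))$. Then $\lexp xJ\subseteq I$ and
\[
\bg=\bpi_I(\bg)\,\bx\,\bq\qquad\text{for some }\bq\in C_P(\ba).
\]
\end{proposition}
\begin{proof}
Put $\bc=\lexp\bg\ba$. Applying $\bpi_I$ to $\bc\bg=\bg\ba$ gives, by
\eqref{product},
\[
\bc\,\bpi_I(\bg)=\bpi_I(\bg)\,\bpi_I(x,\ba).
\]
So $\bpi_I(x,\ba)$ is conjugate to $\ba$, and cannot be shorter than $\ba$.
Lemma~\ref{length}, applied to a shortest word for $\ba$, shows that
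$\lexp xJ\subseteq I$ and $\bpi_I(x,\ba)=\varphi_x(\ba)=\lexp\bx\ba$. Therefore
$\bg$ and $\bpi_I(\bg)\bx$ both conjugate $\ba$ to $\bc$. They have the same
image in $W$ by \eqref{product}.
\end{proof}

\subsection*{Supports and minimal parabolic subgroups}

\begin{proof}[Proof of Proposition~\ref{P5}]
(1) Write the given element of $B_I$ as $\lexp\bg\ba$ with $\ba$ minimal. By
Proposition~\ref{factor} it is conjugate in $B_I$ to $\varphi_x(\ba)$, which is
no longer than $\ba$.

(2) Let $J$ and $I$ be the two supports. Proposition~\ref{factor} gives
$\lexp xJ\subseteq I$ for some $x\in W$, and by symmetry $|I|\le|J|$. As these
sets are finite, $\lexp xJ=I$.

(3) Put $J=\supp(\ba)$, and let $Q=B_I^{\bg}$ be a parabolic subgroup containing
$\ba$. With the notation of Proposition~\ref{factor} we have
$\lexp\bx{B_J}\subseteq B_I$, so
\begin{equation}\label{contains}
Q=B_I^{\bx\bq}\supseteq B_J^{\bq}\qquad\text{with }\bq\in C_P(\ba).
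\end{equation}
If $Q\subseteq B_J$, then $\bpi_J$ is the identity on $B_J^\bq$. Hence
$B_J^\bq=\bpi_J(B_J^\bq)=B_J^{\bpi_J(\bq)}=B_J$, and $Q=B_J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P6}]
By Proposition~\ref{P5}(3), each group $\lexp\bp{B_J}$ with $\bp\in C_P(\ba)$ is
minimal among the parabolic subgroups containing $\ba$. By \eqref{contains}
there are no others. The morphism $\bpi_J$ fixes $\ba$, so
$\bpi_J(\bp)\in C_P(\ba)$. Replacing $\bp$ by $\bp\,\bpi_J(\bp)\inv$, which does
not change $\lexp\bp{B_J}$, we may restrict to those $\bp$ for which
$\bpi_J(\bp)=1$. For these, Proposition~\ref{P4}(1) shows that
$\lexp\bp{B_J}=B_J$ if and only if $\bp$ centralises $B_J$.
\end{proof}

Every element has a minimal conjugate. So the conjecture of \cite{DGM} holds in
$B$ exactly when each element of $B$ has a unique minimal parabolic subgroup
containing it.

\subsection*{Deciding conjugacy}

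\begin{proof}[Proof of Proposition~\ref{P7}]
Item (1) is the word problem in $B_I$.

For (2), let $R$ be the set of bijections $K\to K'$ between subsets of $S$ which
have the form $s\mapsto\lexp xs$ for a $K'$-ribbon-$K$ $x$. Since $S$ is finite,
$R$ is finite. It does not depend on the input, so it can be stored in the
algorithm as a table.

Let $\bi$ and $\bj$ be the elements represented by $i$ and $j$. By testing the
finitely many words on $\bJ^{\pm1}$ which are no longer than $j$, find a
shortest word $a$ on $\bJ^{\pm1}$ representing a $B_J$-conjugate $\ba$ of $\bj$.
By Proposition~\ref{P5}(1) and Corollary~\ref{convex}, the element $\ba$ is
minimal and $a$ is a shortest word for it. So $K=\supp(\ba)$ can be read off
from $a$.

If $\bi$ is conjugate to $\ba$ in $B$, Proposition~\ref{factor} provides a
bijection $\varphi:K\to K'$ in $R$ with $K'\subseteq I$ such that $\bi$ is
conjugate to $\varphi(\ba)$ in $B_I$. The converse holds because each
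$\varphi\in R$ is induced by a conjugation in $B$. We are left with finitely
many instances of the conjugacy problem in $B_I$.
\end{proof}

\begin{remark}
The proposition concerns a fixed group, so its proof needs only the finiteness
of $R$. The table can also be computed from the Coxeter matrix, as is done in
\cite[Section 5]{DGM}. By \cite[Section 2]{BH}, every ribbon is a product of
composable elementary ribbons $w_{L\setminus\{s\}}w_L$. Here $K\subseteq S$,
$s\in S\setminus K$, and $L$ is the connected component of $s$ in the Coxeter
graph of $K\cup\{s\}$, assumed to be of finite type. Thus $R$ is the closure
under composition of the identity maps and of finitely many explicit bijections.
For infinite $S$, the algorithm above applies to finite $I$ and $J$ once the
bijections in $R$ from subsets of $J$ to subsets of $I$ are known.
\end{remark}

\end{document}
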